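\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\W}{\mathfrak W^+}
\newcommand{\B}{\mathfrak B}
\newcommand{\K}{\mathfrak K}
\newcommand{\BB}{\mathbb B}
\newcommand{\bla}{{\underline\lambda}}
\newcommand{\Lot}{\overset{L}{\otimes}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\title[Witt and Steenrod algebras and link homology]{The Witt and Steenrod algebras act on all of Webster's link homologies}
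\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Automorphisms of the formal disk act on the dots in Webster's tensor product algebras. We show that this action passes to link homology, for every simple Lie algebra, every choice of colors and every ground field. This yields the actions of the positive half of the Witt algebra and of the Steenrod algebra proposed by Khovanov and Rozansky. On ordinary Khovanov homology the action is faithful, and the vector field $y^{m+1}\frac{d}{dy}$ becomes an operation of bidegree $(2m,2m)$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Khovanov and Rozansky~\cite{KR} proved that the Lie algebra $\W$ spanned by the vector fields $L_m=y^{m+1}\frac{d}{dy}$, $m\geq0$, acts on triply graded link homology. They presented this as a first instance of a general pattern and posed two problems. The first is to make $\W$ act on the link homologies which Webster~\cite{W1,W2} attached to arbitrary simple Lie algebras and representations. The second is to carry the Steenrod operations on the nilHecke algebra, found by Beliakova and Cooper~\cite{BC} and by Kitchloo~\cite{Kit}, to the same homologies in finite characteristic. Behind both lies their expectation that link homologies have very large algebras of operations.

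Much is known about the underlying algebras. Grlj and Lauda~\cite{GL} constructed an action of $\W$ on simply-laced categorified quantum groups. Qi, Sussan and Yonezawa~\cite{QSY} made a braid group action on deformed Webster algebras of $\mathfrak{sl}_2$ compatible with the derivation $y^2\frac{d}{dy}$ of~\cite{KQ}.

The published constructions for links concern type A. Qi, Robert, Sussan and Wagner~\cite{QRSW} and Gu\'erin and Roz~\cite{GR} use foams to let $\mathfrak{sl}_2$ and the Witt algebra act on equivariant Khovanov--Rozansky homology. Their operations preserve homological degree. Operations along the diagonal were found by Gorsky, Hogancamp and Mellit~\cite{GHM} for triply graded homology and by Sano~\cite{Sa} for Khovanov homology.

In this paper we solve both problems for all Lie types and all colors. The Witt and Steenrod algebras are treated together, as parts of the automorphism group of the formal disk. The result is new already for Khovanov homology, where the operations turn out to change homological degree.

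\subsection{Notations and definitions}
Let $\kk$ be any field and $\g$ a simple complex Lie algebra. Let $r\in\{1,2,3\}$ be the ratio of the squared lengths of its long and short roots. In the simply-laced case all roots count as long. Put $d=1$ if $\operatorname{char}\kk=r$, and $d=r$ otherwise.

For a commutative $\kk$-algebra $R$, let $U(R)$ be the group of continuous automorphisms of $R[[y]]$ of the form
\[
y\longmapsto g(y)=y+\sum_{m\geq1}h_my^{m+1}.
\]
Thus $U$ is a group scheme with coordinate ring $\kk[h_1,h_2,\ldots]$. We grade this ring by $\deg h_m=-2dm$. A \emph{$G$-module} is a finite-dimensional graded vector space with a degree-preserving coaction of this ring. In other words, $G$ is the semidirect product of $U$ with the grading torus. Rational degrees are allowed. An element of $U$ adds to a homogeneous vector only terms of higher degree. In particular, it fixes the top degree part of every $G$-module.

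A link is framed and oriented, and its components are labelled by dominant weights of $\g$. Its Webster homology over $\kk$ is denoted $\mathcal K(L)$. This space has a homological and an internal grading. It is bounded above and finite-dimensional in each homological degree.

Modules are graded finite-dimensional right modules unless stated otherwise. The symbol $\Hom$ denotes maps of all internal degrees, and $M^*$ is the linear dual of $M$. In Sections~\ref{s:alg}--\ref{s:kh} we omit overall shifts of the two gradings.

\subsection{Outline of the construction}
Letting $G$ act on Webster's algebras and bimodules is straightforward. The difficulty is invariance, because an isomorphism realizing a Reidemeister move need not commute with $G$. In~\cite{KR} the moves are computed one at a time. In Webster's theory the isomorphisms involving cups and caps are much less explicit.

We do not compute any of them. Cut the link along a bridge plane. Each half defines a complex of modules whose only endomorphisms of nonpositive homological degree are scalars. Such a complex has at most one equivariant structure. It follows that the isomorphisms between these complexes supplied by Webster can be replaced by equivariant ones. Every change of bridge presentation is a combination of such an isomorphism with the tensor-hom adjunction.

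The use of tangles with only scalar automorphisms goes back to the functoriality proofs of Khovanov~\cite{Kh} and Bar-Natan~\cite{BN}. Equivariant structures on rigid objects appear in the work of Polishchuk~\cite{Po} and Seidel~\cite{Se}.

\subsection{Results}
\begin{theorem}\label{th:main}
For every $\g$, $\kk$ and labelled link $L$ there is a bounded above complex $C(L)$ of $G$-modules with cohomology $\mathcal K(L)$. Its isomorphism class in the derived category of $G$-modules is an isotopy invariant of $L$.
\end{theorem}

\begin{corollary}\label{cor:main}
The following structures on $\mathcal K(L)$ are link invariants. Both preserve Webster's homological degree.
\begin{enumerate}
\item If $\operatorname{char}\kk=0$, an action of $\W$ in which $L_m$ has internal degree $2dm$.
\item If $\operatorname{char}\kk=p$, an action of the algebra of Steenrod reduced powers in which $P^j$ has internal degree $2dj(p-1)$. For $p=2$ this is the whole Steenrod algebra, with $P^j=\mathrm{Sq}^j$.
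\end{enumerate}
\end{corollary}

For $\g=\mathfrak{sl}_2$ and the defining representation, $\mathcal K(L)$ is Khovanov homology. Khovanov's homological degree is the sum of Webster's two degrees~\cite[Theorem 1.1]{W3}. Hence $L_m$ has bidegree $(2m,2m)$, and $P^j$ has bidegree $(2j(p-1),2j(p-1))$. The Steenrod operations of Lipshitz and Sarkar~\cite{LS}, by contrast, preserve internal degree. Consider the $G$-module of truncated one-forms
\[
\Omega_n=\kk[[y]]\,dy\,\big/\,y^n\kk[[y]]\,dy .
\]

\begin{theorem}\label{th:kh}
Over any field, the Khovanov homology of one of the two mirror images of the $(n,4n)$ torus link has a subquotient isomorphic to $\Omega_n$, up to a shift. Consequently the group scheme $U$ acts faithfully on the Khovanov homology of links. In particular, no nonzero linear combination of the $L_m$, $m\geq1$, is the zero operation.
\end{theorem}

Two limitations should be stated. We prove equivariant invariance for links and for trivial tangles, but not for arbitrary tangles. Also, our operations are transverse to the diagonal, so they say nothing about Fox's trapezoidal conjecture, which was another motivation of~\cite{KR}.

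\section{Preliminaries}

\subsection{Equivariant derived categories}
A \emph{$G$-algebra} is a finite-dimensional graded algebra $A$ which is a $G$-module, with $U$ acting by algebra automorphisms. An equivariant $A$-module is an $A$-module and a $G$-module whose action map is $G$-linear. Equivariant bimodules are defined in the same way. The bounded and bounded above derived categories of equivariant modules are denoted $D^b_G(A)$ and $D^-_G(A)$.

An equivariant module $M$ is a quotient of $M\otimes_\kk A$. Hence bounded above complexes have resolutions by equivariant modules which are projective over $A$. The same holds for bimodules. These resolutions compute $\Lot$ and $\RHom$, and they make the results equivariant.

Let $F$ be an equivariant $(A,B)$-bimodule, $X\in D^-_G(A)$ and $Y\in D_G^b(B)$. The tensor-hom adjunction, applied to resolutions of $X$ and $F$, is $G$-linear. It gives an isomorphism in the derived category of $G$-modules:
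\begin{equation}\label{eq:adj}
\RHom_B(X\Lot_AF,\,Y)\cong\RHom_A\bigl(X,\,\RHom_B(F,Y)\bigr).
\end{equation}
We regard a complex with bounded cohomology as an object of $D^b_G$ by truncating it.

\subsection{Bricks}
\begin{definition}
An object $X\in D^b(A)$ is a \emph{brick} if $\Ext^i_A(X,X)=0$ for $i<0$ and $\Ext^0_A(X,X)=\kk$. All internal degrees are included in these groups.
\end{definition}

\begin{theorem}\label{th:brick}
Suppose that $X,X'\in D^b_G(A)$ become isomorphic bricks in $D^b(A)$. Then they are isomorphic in $D^b_G(A)$.
\end{theorem}

\begin{proof}
Take an equivariant $A$-projective resolution $P$ of $X$, and let $E$ be the truncation $\tau_{\leq0}\Hom^\bullet_A(P,X')$. It is a bounded complex of $G$-modules. Its only cohomology is $H^0(E)=\kk$, in internal degree zero, and $U$ acts trivially on this line. The projection $E\to H^0(E)$ and the evaluation map give equivariant chain maps
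\[
P\longleftarrow E\otimes_\kk P\longrightarrow X'.
\]
The left one is a quasi-isomorphism. Choose a cycle $\varphi\in E^0$ representing an isomorphism $X\cong X'$. The map $p\mapsto\varphi\otimes p$ is a quasi-isomorphism $P\to E\otimes P$, and its composition with evaluation is $\varphi$. Hence the right map is a quasi-isomorphism too.
\end{proof}

\begin{lemma}\label{lm:simple}
Every absolutely simple graded left or right module $S$ over a $G$-algebra $A$ has an equivariant structure.
\end{lemma}

\begin{proof}
The group $U$ acts on $A$ through a smooth connected algebraic group. Over $\bar\kk$ this group permutes the finitely many maximal two-sided ideals, so it preserves each of them. Hence $U$ acts on the matrix algebra $A/\mathrm{Ann}(S)$. The top degree part of this algebra is fixed by $U$ and contains an element $\varphi$ of rank one. The left or right ideal generated by $\varphi$ is graded and $U$-stable, and it is isomorphic to a shift of $S$.
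\end{proof}

\subsection{Bridge presentations}
We consider tangles in the lower half-space with endpoints on a fixed line in the boundary plane. Framings are ignored in this subsection. Each endpoint carries a dominant weight, and the two ends of an arc carry dual weights. A tangle is \emph{trivial} if it consists of side-by-side cups followed by a braid.

A \emph{bridge presentation} is a pair $(\tau,\tau')$ of trivial tangles with the same labelled endpoints. Its link is the union of $\tau$ with the reflection of $\tau'$ in the plane. There are three moves:
\begin{itemize}
\item[(B1)] an isotopy of $\tau$ or $\tau'$ fixing the endpoints;
\item[(B2)] $(\tau,\tau')\leftrightarrow(\tau\sigma,\tau'\sigma)$, where $\sigma$ is a braid generator;
\item[(B3)] $(\tau,\tau')\leftrightarrow(\tau^+,\cup\tau')$, where $\cup\tau'$ has a new small cup at the far left, and $\tau^+$ has a new small cup just after the first endpoint.
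\end{itemize}
Capping off the first two endpoints of $\tau^+$ gives a tangle isotopic to $\tau$.

The next lemma is a form of Birman's theorem~\cite{Bi}. We include an argument which keeps track of labels.

\begin{lemma}\label{lm:bridge}
Any two bridge presentations of isotopic labelled links are related by the moves \textup{(B1)--(B3)}.
\end{lemma}

\begin{proof}
The move (B2) lets us carry the endpoints by any isotopy of the plane. Therefore (B3) may be applied at any endpoint. It replaces one intersection of the link with the plane by a small zigzag with three intersections.

Divide each component of a link diagram into alternating overpasses and underpasses, so that at every crossing an overpass runs over an underpass. Raising the overpasses and lowering the underpasses produces a bridge presentation. Up to (B1) every presentation arises in this way, since a trivial tangle can be isotoped to project onto disjoint embedded arcs.

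Two divisions of one diagram differ by sliding division points along edges and by inserting or deleting short underpasses and overpasses. Sliding is (B2). A short underpass inserted near the end of an overpass is created by (B3). It can then be moved anywhere along that overpass: at a crossing, the lower strand passes beneath it by (B1). Short overpasses are treated in the same way.

Finally, for each Reidemeister move we can divide the diagram so that the moving top strand lies in a single overpass, and the strands which it crosses before and after the move lie there in underpasses. For the first move, put one division point on the loop. The move is then an isotopy of that overpass above the rest of the diagram, with all division points fixed. This is (B1).
\end{proof}

\section{Equivariant Webster algebras and bimodules}\label{s:alg}

\subsection{Webster's construction}
Let $(c_{ij})$ be the Cartan matrix, and order the nodes of the Dynkin diagram. For $i<j$ we take $Q_{ij}(u,v)=u^{-c_{ij}}-v^{-c_{ji}}$ if the nodes are adjacent and $Q_{ij}=1$ otherwise, and we put $Q_{ji}(v,u)=Q_{ij}(u,v)$. The following facts are taken from~\cite[Sections 4, 6, 7, 8]{W1}; see also~\cite{W2}.

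\smallskip
\textbf{(W1)} For a sequence $\bla$ of dominant weights, the graded algebra $\tilde T^\bla$ is spanned by diagrams of red strands labelled by $\bla$ and dotted black strands labelled by nodes. A dot has degree $2r$ on a long node and $2$ on a short node. A straight-line diagram is an idempotent, called \emph{violating} if its leftmost strand is black. The quotient $T^\bla$ by the violating idempotents is finite-dimensional.

The algebra $\tilde T^\bla$ acts faithfully on a sum of polynomial rings, one for each straight-line diagram, with one variable for each black strand. A dot multiplies by its variable. A crossing of black strands with equal labels is the divided difference. A crossing with labels $i\neq j$ transposes the variables and multiplies by $Q_{ij}$ or by $1$, according to the order of the labels. A black strand $i$ crossing a red strand $\lambda$ multiplies by $y^{\alpha_i^\vee(\lambda)}$ in one direction and by $1$ in the other.

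\smallskip
\textbf{(W2)} For a braid generator $\sigma$, the finite-dimensional bimodule $\B_\sigma$ is spanned by diagrams with one crossing of red strands. The relations are the local relations of $\tilde T^\bla$, the vanishing of violating diagrams, and the relations which slide a black strand across the red crossing without correction terms. The functor $\BB_\sigma=-\Lot\B_\sigma$ is an equivalence of bounded derived categories, with inverse $\RHom(\B_\sigma,-)$.

\smallskip
\textbf{(W3)} Let $\bla^+$ be $\bla$ with a pair of dual weights $\mu,\mu^*$ inserted. There is a $(T^{\bla^+},T^\bla)$-bimodule $\K$, projective as a right module. The cap functor is $-\Lot\K$, and the cup functor is its exact right adjoint $\Hom(\K,-)$; see~\cite[Definition 2.14]{W2}.

If $\bla$ is empty, $\K$ is an absolutely simple left module $S_\mu$ over the weight zero block $B_\mu$ of $T^{(\mu,\mu^*)}$. If the pair is inserted at the far left, then
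\begin{equation}\label{eq:cap}
\K=T^{\bla^+}\iota(1)\otimes_{B_\mu}S_\mu .
\end{equation}
Here $\iota\colon B_\mu\otimes\tilde T^\bla\to T^{\bla^+}$ places two diagrams side by side. The right action of $\tilde T^\bla$ through $\iota$ factors through $T^\bla$.

\smallskip
\textbf{(W4)} The composition of these functors along a diagram of a labelled tangle depends, up to isomorphism, only on the isotopy class of the tangle. A change of framing is a grading shift. For a link, the value of the composition on $\kk$ has cohomology $\mathcal K(L)$.

\subsection{The action of $G$}
\begin{theorem}\label{th:act}
The algebras $T^\bla$ are $G$-algebras. The bimodules $\B_\sigma$ and the far left cap bimodules~\eqref{eq:cap} are equivariant.
\end{theorem}

The dots on long and short nodes must be reparametrized compatibly. To $g\in U(R)$ we assign a pair of series $g_{\mathrm l},g_{\mathrm s}$ with
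\begin{equation}\label{eq:ls}
g_{\mathrm l}(v^r)=g_{\mathrm s}(v)^r .
\end{equation}
If $r$ is invertible in $\kk$, put $g_{\mathrm l}=g$ and $g_{\mathrm s}(v)=v\,(g(v^r)/v^r)^{1/r}$, taking the root with constant term $1$. If $\operatorname{char}\kk=r$, put $g_{\mathrm s}=g$, and obtain $g_{\mathrm l}$ by raising the coefficients of $g$ to the $r$-th power. Both assignments respect composition. They are homogeneous by our choice of $d$. Let $g_i$ be $g_{\mathrm l}$ or $g_{\mathrm s}$ according to the length of $\alpha_i$.

\begin{lemma}\label{lm:unit}
Each of the quotients
\begin{equation}\label{eq:units}
\frac{g_i(u)}{u},\qquad \frac{g_i(u)-g_i(v)}{u-v},\qquad \frac{Q_{ij}(g_i(u),g_j(v))}{Q_{ij}(u,v)}
\end{equation}
is a power series with constant term $1$.
\end{lemma}

\begin{proof}
This is clear for the first two. If $i$ and $j$ are adjacent nodes of equal length, the third quotient equals the second. If $i$ is long and $j$ is an adjacent short node, then by~\eqref{eq:ls} it equals $(g_{\mathrm l}(u)-g_{\mathrm l}(v^r))/(u-v^r)$. For nonadjacent nodes it is $1$.
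\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:act}]
Fix the number of black strands, extend scalars to $R$, and complete $\tilde T^\bla$ and its polynomial representation with respect to the grading. The representation remains faithful, because it is graded and each graded piece of $\tilde T^\bla$ is finite-dimensional. Let $\hat g$ be the automorphism of the representation which substitutes $g_i(y)$ for the variable $y$ of each strand labelled $i$.

Conjugation by $\hat g$ has the following effect on generators.
\begin{itemize}
\item It fixes the straight-line diagrams and replaces a dot $y$ by $g_i(y)$.
\item It divides a crossing with equal labels by the second series in~\eqref{eq:units}.
\item It multiplies a crossing which carries the factor $Q_{ij}$ by the third series.
\item It multiplies a crossing which carries the factor $y^a$ by $(g_i(y)/y)^a$.
\item It fixes the other crossings.
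\end{itemize}
By Lemma~\ref{lm:unit}, conjugation preserves the completed algebra. This defines a homogeneous action of $U$. It preserves the closed ideal generated by the violating idempotents, so it descends to $T^\bla$.

These rules are local. Apply them to the diagrams spanning $\B_\sigma$, leaving the red crossing unchanged. The local relations of $\tilde T^\bla$ are preserved by the previous paragraph, and violating diagrams stay violating.

It remains to check the relations which slide a black strand across the red crossing. On the two sides of such a relation the black strand meets the same red strands in the same directions. Dots pass freely through red strands, so both sides are multiplied by the same power of $g_i(y)/y$. The group law holds because it holds on each generator. Thus $\B_\sigma$ is equivariant.

Locality also shows that $\iota$ is equivariant. By Lemma~\ref{lm:simple} the module $S_\mu$ has an equivariant structure. The diagonal action on~\eqref{eq:cap} makes $\K$ equivariant.
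\end{proof}

\section{The link invariant in the derived category of $G$-modules}

\subsection{Trivial tangles}
Let $\tau$ be a trivial tangle with boundary labels $\bla$. Let $X_\tau\in D^b(T^\bla)$ be the value of its functor on $\kk$.

\begin{theorem}\label{th:triv}
The object $X_\tau$ lifts to $D^b_G(T^\bla)$. The lift is unique up to isomorphism, and hence depends only on the isotopy class of $\tau$.
\end{theorem}

\begin{lemma}\label{lm:brick}
The object $X_\tau$ is a brick.
\end{lemma}

\begin{proof}
Braids act by equivalences. So we may assume that $\tau$ consists of side-by-side cups with labels $\mu_1,\ldots,\mu_n$. Cup functors are exact, so $X_\tau$ is a module, and it has no negative self-extensions.

By adjunction, $\RHom(X_\tau,X_\tau)$ is dual to the complex of an unlink. By (W4) we may compute that complex with the circles placed one above another. This gives
\[
\RHom(X_\tau,X_\tau)\cong\bigotimes_{a=1}^n\RHom(S_{\mu_a}^*,S_{\mu_a}^*).
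\]
Each $S^*_{\mu_a}$ is absolutely simple, so the lowest nonzero cohomology of the right side is one-dimensional. On the left side the lowest nonzero cohomology is $\End(X_\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:triv}]
The tangle $\tau$ is obtained by adding cups at the far left and then applying a braid. By Theorem~\ref{th:act}, the functors $\Hom(\K,-)$, $-\Lot\B_\sigma$ and $\RHom(\B_\sigma,-)$ take equivariant complexes to equivariant complexes. This produces a lift. Uniqueness follows from Lemma~\ref{lm:brick} and Theorem~\ref{th:brick}. The last statement then follows from (W4).
\end{proof}

From now on $X_\tau$ denotes the equivariant lift.

\subsection{Invariance}
For a bridge presentation of $L$ define the complex of $G$-modules
\begin{equation}\label{eq:C}
C(\tau,\tau')=\RHom(X_\tau,X_{\tau'})^*\cong X_\tau\Lot X_{\tau'}^* .
\end{equation}
The left adjoint of a cup is a cap, and the left adjoint of a crossing is its inverse. So the left adjoint of the functor of $\tau'$ is the functor of its reflection. Therefore the cohomology of $C(\tau,\tau')$ is $\mathcal K(L)$ up to a shift. We fix the shift so that the two bigraded spaces agree.

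\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lm:bridge} it is enough to consider the three moves. Invariance under (B1) is Theorem~\ref{th:triv}.

Consider (B2). The equivariant complexes $X_\tau\Lot\B_\sigma$ and $\RHom(\B_\sigma,X_{\tau'\sigma})$ are lifts of $X_{\tau\sigma}$ and $X_{\tau'}$. By uniqueness of lifts and~\eqref{eq:adj},
\[
\RHom(X_{\tau\sigma},X_{\tau'\sigma})\cong\RHom\bigl(X_\tau,\RHom(\B_\sigma,X_{\tau'\sigma})\bigr)\cong\RHom(X_\tau,X_{\tau'})
\]
in the derived category of $G$-modules.

Consider (B3), and let $\K$ be the far left cap bimodule. The equivariant complex $\Hom(\K,X_{\tau'})$ is a lift of $X_{\cup\tau'}$. Capping off $\tau^+$ gives $\tau$, so by (W4) the equivariant complex $X_{\tau^+}\Lot\K$ is a lift of $X_\tau$. Uniqueness and~\eqref{eq:adj} give
\[
\RHom(X_{\tau^+},X_{\cup\tau'})\cong\RHom(X_{\tau^+}\Lot\K,X_{\tau'})\cong\RHom(X_\tau,X_{\tau'}).
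\]

Thus the complexes of two presentations of $L$ are equivariantly isomorphic up to a shift. Both have cohomology $\mathcal K(L)$. If this space is nonzero, its top homological degree and the finite set of internal degrees occurring there force the shift to be zero. If it is zero, there is nothing to prove. We put $C(L)=C(\tau,\tau')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The vector fields $L_m$, $m\geq1$, lie in the Lie algebra of $U$, and $L_m$ raises internal degree by $2dm$. In characteristic zero, let $L_0$ act by the internal degree divided by $2d$. Then $[L_m,L_n]=(n-m)L_{m+n}$ for all $m,n\geq0$.

In characteristic $p$, the additive series $y+\sum_{i\geq1}\xi_iy^{p^i}$ form a closed subgroup of $U$. By Milnor's theorem~\cite{Mi}, its coordinate ring $\kk[\xi_1,\xi_2,\ldots]$ is the Hopf algebra dual to the algebra of reduced powers. Restricting $\mathcal K(L)$ to this subgroup gives the second action.
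\end{proof}

\section{The action on Khovanov homology}\label{s:kh}

In this section $\g=\mathfrak{sl}_2$, and all diagrams have $n$ black strands. We first find $\Omega_n$ in the homology of the $n$-colored unknot. We then approximate that homology by the Khovanov homology of torus links, following the idea of~\cite{Ro}.

\subsection{The colored unknot}
Let $\Pol=\kk[y_1,\ldots,y_n]$. Let $\Sym$ be its subring of symmetric polynomials and $\m\subset\Sym$ the ideal of positive degree elements. The nilHecke algebra $\NH=\End_{\Sym}(\Pol)$ is a matrix algebra over $\Sym$.

The ring $\Sym$ is the coordinate ring of the Hilbert scheme of $n$ points on a line. Its tangent space at the ideal $I=(y^n)$ is
\[
\Hom(I,\kk[[y]]/I)=y^{-n}\kk[[y]]/\kk[[y]],
\]
naturally with respect to $U$. The residue pairing therefore gives an isomorphism of $G$-modules $\m/\m^2\cong\Omega_n$.

Let $A$ be the weight zero block of $T^{(n,n)}$. Let $\eps\in A$ be the idempotent with all black strands between the two red ones, and put $f=1-\eps$.

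\begin{lemma}\label{lm:unknot}
The quotient $A/AfA$ is the matrix algebra $\NH/\m\NH$. If $S$ is its simple module with an equivariant structure, there is a $G$-linear surjection $\Tor_2^A(S,S^*)\to\Omega_n$.
\end{lemma}

\begin{proof}
Let $\tilde A$ be the corresponding block of $\tilde T^{(n,n)}$. It acts faithfully and $\Sym$-linearly on a sum of copies of $\Pol$. Hence it is finite over the central subring $\Sym$, and $\eps\tilde A\eps=\NH$.

The relation $y_a^n=e_1y_a^{n-1}-e_2y_a^{n-2}+\cdots$, with $e_j$ the elementary symmetric polynomials, has two consequences.
\begin{enumerate}
\item We have $y_a^n\in\m\Pol$. So a diagram from $\eps$ to $\eps$ lies in $\m\NH$ if black strands cross one of the red strands. It lies in $\m^2\NH$ if they cross both.
\item The element $y_a^n$ generates the two-sided ideal $\m\NH$. Indeed, $1,y_a,\ldots,y_a^{n-1}$ is part of a basis of $\Pol$ over $\Sym$, so every $e_j$ is, up to sign, a matrix entry of $y_a^n$.
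\end{enumerate}

Choose $s\geq2$ with $\m^sA=0$. Let $B$ be the corner of $\tilde A/\m^s\tilde A$ cut out by the non-violating idempotents. It is a $G$-algebra, and $A=B/N$, where $N$ is spanned by diagrams passing through a violating idempotent. We also write $f=1-\eps$ in $B$.

Pulling the first black strand across the left red strand and back gives $y_1^n$. Pulling the last black strand across the right red strand and back gives $y_n^n$. By (1) and (2), inside $\eps B\eps=\NH/\m^s\NH$ we have
\begin{equation}\label{eq:ideals}
\eps N\eps=\eps BfB\eps=\m\,\eps B\eps,\qquad \eps BfN\eps+\eps NfB\eps\subset\m^2\,\eps B\eps .
\end{equation}
In particular $B/BfB=A/AfA=\NH/\m\NH$.

Any extension of $B$-modules killed by $f$ is again killed by $f$, and $B/BfB$ is semisimple. Hence $\Ext^1_B(S,S)=0$, and dually $\Tor_1^B(S,S^*)=0$. The change of rings spectral sequence for $B\to A$ gives the exact sequence of $G$-modules
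\[
\Tor_2^A(S,S^*)\longrightarrow S\otimes_BN\otimes_BS^*\longrightarrow\Tor_1^B(S,S^*)=0 .
\]
The middle term equals $S\otimes_{\NH}\bigl(\eps N\eps/(\eps BfN\eps+\eps NfB\eps)\bigr)\otimes_{\NH}S^*$. By~\eqref{eq:ideals} it surjects onto
\[
S\otimes_{\NH}(\m\NH/\m^2\NH)\otimes_{\NH}S^*\cong(\m/\m^2)\otimes(S\otimes_{\NH}S^*).
\]
The last factor is one-dimensional, so this module is a shift of $\Omega_n$.
\end{proof}

\subsection{Twisting}
Let $T$ be the weight zero block of $T^{(1,\ldots,1)}$ with $2n$ red strands. Divide the red strands into a left and a right bundle of $n$ strands each. Let $e$ be the sum of the straight-line diagrams $e_\kappa$ which have no black strand inside either bundle. Splitting each red strand of weight $n$ into a bundle is an isomorphism $A\cong eTe$~\cite[Section 4]{W1}. It is equivariant by the rules in the proof of Theorem~\ref{th:act}.

Let $J$ be the positive braid which performs a half twist on each bundle. We need Webster's basis theorem~\cite[Section 1.1]{W2}. Let $\beta$ be a positive braid in which any two strands cross at most once. Let $\B_\beta$ be the underived tensor product of its crossing bimodules, and let $\tilde\B_\beta$ be the version without the violating relation. For each permutation of red and black strands inducing $\beta$, choose any diagram in which no two strands cross twice. These diagrams, multiplied by monomials in the dots, form a basis of $\tilde\B_\beta$ and span $\B_\beta$.

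\begin{lemma}\label{lm:twist}
Let $M$ be a $T$-module and $X=\BB_J^kM$. Then $Xe_\kappa\cong Me_\kappa$ as complexes of vector spaces, for each summand $e_\kappa$ of $e$. Moreover, the cone of the multiplication map
\begin{equation}\label{eq:counit}
Xe\Lot_{eTe}eT\longrightarrow X
\end{equation}
has cohomology only in degrees $\leq-k$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\sigma$ cross two neighboring strands of one bundle. We claim that $e_\kappa\B_\sigma\cong e_\kappa T$ as right modules and $\B_\sigma e_\kappa\cong Te_\kappa$ as left modules. By symmetry it suffices to prove the first claim.

The two red strands are adjacent in $e_\kappa$, so we can choose the basis diagrams of $e_\kappa\tilde\B_\sigma$ to begin with the red crossing. Attaching this crossing is therefore a bijection $e_\kappa\tilde T\to e_\kappa\tilde\B_\sigma$.

Let $V\subset\tilde T$ be the violating ideal. A basis diagram which begins with a violating idempotent can be chosen so that its leftmost strand moves only after the red crossing. Hence $V\tilde\B_\sigma\subset\tilde\B_\sigma V$. So $\B_\sigma=\tilde\B_\sigma/\tilde\B_\sigma V$, and the claim follows.

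The claim gives $Xe_\kappa\cong Me_\kappa$. It also shows that $\BB_J$ preserves two subcategories of $D^-(T)$. The first, $\mathcal N$, consists of the complexes $Y$ with $Ye\cong0$. The second, $\mathcal P$, consists of the complexes of direct summands of sums of shifts of $eT$.

\emph{Step 2.} We claim that $\B_J=Te\,\B_J$. It is enough to draw each permutation without double crossings so that all red crossings occur at a level where no black strand is inside a bundle.

Suppose that a black strand has $i$ red strands to its left at the bottom and $j$ at the top. At the middle level put it to the left of both bundles if $i+j\leq n$, between them if $n<i+j\leq3n$, and to their right if $i+j>3n$. Since $J$ reverses each bundle, this strand crosses no red strand twice. Order the black strands at the middle level by $i+j$, breaking ties by the sum of their positions at the two ends. A strand which is to the left of another at both ends then stays to its left. This proves the claim.

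Hence $Y\otimes_T\B_J=0$ for every module $Y$ with $Ye=0$. By right exactness, $\BB_J$ sends $\mathcal N\cap D^{\leq a}$ into $\mathcal N\cap D^{\leq a-1}$.

\emph{Step 3.} The multiplication map for $M$ gives a triangle $P\to M\to Y$ with $P\in\mathcal P$ and $Y\in\mathcal N\cap D^{\leq0}$. Applying $\BB_J^k$, we get a triangle $P'\to X\to Y'$ with $P'\in\mathcal P$ and $Y'\in\mathcal N\cap D^{\leq-k}$. The multiplication map is an isomorphism for $P'$, and $P'e\cong Xe$. So~\eqref{eq:counit} is identified with $P'\to X$, and its cone is $Y'$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:kh}}
Let $\tau$ consist of $n$ nested cups. The link of the presentation $(\tau J^4,\tau)$ is the closure of four full twists on $n$ strands. This is the $(n,4n)$ torus link or its mirror image. Put $K=X_\tau$ and $X=\BB_J^4K$. Cup functors are exact, so $K$ is a module.

We use the identification of the Grothendieck group of $2n$ red strands with the $2n$-th tensor power of the defining representation $\langle v_+,v_-\rangle$, specialized at $q=1$~\cite[Sections 4 and 7]{W1}. It has the following properties.
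\begin{itemize}
\item The class of $K$ is the nested coevaluation vector.
\item Restriction to idempotents ending in a black strand is exact and induces the raising operator.
\item The class of $\eps T$ is $n!\,v_-^{\otimes n}\otimes v_+^{\otimes n}$.
\item The pure tensors of the vectors $v_\pm$ are orthonormal for the Euler form.
\end{itemize}
The coevaluation vector is invariant, so $K$ is killed by every idempotent ending in a black strand. Thus $Kf=0$. The coefficient of $v_-^{\otimes n}\otimes v_+^{\otimes n}$ in this vector is nonzero, so $K\eps\neq0$.

By Lemma~\ref{lm:twist}, $Xe$ is also a nonzero module killed by $f$. Lemma~\ref{lm:unknot} shows that both $Xe$ and $Ke$ are modules over a matrix algebra. Hence, as equivariant $A$-modules,
\[
Xe\cong Z\otimes S,\qquad Ke\cong Z'\otimes S,
\]
where $Z=\Hom_A(S,Xe)$ and $Z'=\Hom_A(S,Ke)$ are nonzero $G$-modules.

The map~\eqref{eq:counit} is equivariant. Tensoring it with $K^*$ gives a morphism
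\[
Xe\Lot_A(Ke)^*\longrightarrow X\Lot_TK^*\cong C(\tau J^4,\tau),
\]
whose cone lies in degrees $\leq-4$. It is therefore an isomorphism on $H^{-2}$. So the Khovanov homology of the torus link contains the $G$-module
\[
Z\otimes Z'^*\otimes\Tor_2^A(S,S^*).
\]
A vector of top degree in $Z\otimes Z'^*$ is fixed by $U$. Hence this module contains a shift of $\Tor_2^A(S,S^*)$, which surjects onto $\Omega_n$ by Lemma~\ref{lm:unknot}.

Finally, suppose that $g\in U(R)$ acts trivially on $\Omega_n\otimes R$ for all $n$. It fixes $dy$, so $g'(y)=1$. It fixes $y\,dy$, so $g(y)g'(y)=y$. Thus $g(y)=y$, and the action is faithful. Taking $R$ to be the dual numbers gives the statement about the $L_m$.\qed

\end{document}
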